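\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\nm}{\operatorname{nm}}
\newcommand{\SEQ}{\operatorname{SEQ}}
\newcommand{\rest}{{\restriction}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\concat}{{}^\frown}

\begin{document}

\title[A threshold for cardinal sequences]{A threshold for cardinal sequences of LCS spaces under GCH}
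\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC_\kappa(\delta)$ be the class of cardinal sequences of locally compact scattered (LCS) spaces which have length $\delta$ and whose first and least value is $\kappa$. For an uncountable regular $\kappa$ and $\delta<\kappa^{++}$, GCH confines this class to an explicit set $\cD_\kappa(\delta)$. Mart\'\i nez and Soukup showed that equality can be forced for any one given $\delta$. We determine when it holds. Under GCH there is a combinatorially defined ordinal $\theta(\kappa)$, with $\kappa^+<\theta(\kappa)<\kappa^{++}$, such that
\[
\cC_\kappa(\delta)=
\begin{cases}
\cD_\kappa(\delta)&\text{if }0<\delta<\theta(\kappa),\\
\emptyset&\text{if }\delta\ge\theta(\kappa),
\end{cases}
\]
and in the first case there is a universal space. This characterizes, from GCH alone, the cardinal sequences with regular values. It gives negative answers to problems of Mart\'\i nez and Soukup and of Juh\'asz, Shelah, Soukup and Szentmikl\'ossy. The construction also shows that CH implies the existence of an LCS space of width $\omega_1$ and height $\omega_2$.
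\end{abstract}

\maketitle

\section{Introduction}

By an LCS space we mean a locally compact scattered Hausdorff space. We write $I_\alpha(X)$ for the $\alpha$th Cantor--Bendixson level of such a space $X$, $I_{<\alpha}(X)$ for the union of the earlier levels, and $\rk(x)=\alpha$ if $x\in I_\alpha(X)$. The \emph{height} $\htt(X)$ is the index of the first empty level. The \emph{cardinal sequence} $\SEQ(X)$ lists the sizes of the infinite levels. The class of cardinal sequences of length $\delta$ is denoted by $\cC(\delta)$, and $\cC_\lambda(\delta)$ consists of those $s\in\cC(\delta)$ with $s(0)=\lambda=\min\operatorname{ran}s$. The constant sequence of length $\delta$ with value $\lambda$ is written $\seq\lambda_\delta$.

Juh\'asz, Soukup and Weiss \cite{JSW} reduced the description of the classes $\cC(\delta)$ to that of the classes $\cC_\lambda(\delta)$, and described the latter under GCH for $\delta<\omega_2$. For longer sequences there is a natural candidate. If $\kappa$ is regular and uncountable and $0<\delta<\kappa^{++}$, let $\cD_\kappa(\delta)$ be the set of all $s:\delta\to\{\kappa,\kappa^+\}$ such that $s(0)=\kappa$, and $s(\zeta)=\kappa$ whenever $\zeta<\delta$ is the successor of a member of $s^{-1}\{\kappa\}$ or the supremum of fewer than $\kappa$ of its members. Let $\cD_\omega(\delta)$ be the set of all $s:\delta\to\{\omega,\omega_1\}$ with $s(0)=\omega$. As in \cite{MS}, a space $X$ with $\SEQ(X)\in\cC_\kappa(\delta)$ is \emph{$\cC_\kappa(\delta)$-universal} if every member of $\cC_\kappa(\delta)$ is the cardinal sequence of an open subspace of $X$.

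Assume that $\kappa^{<\kappa}=\kappa>\omega$ and $2^\kappa=\kappa^+$. Mart\'\i nez and Soukup \cite[Theorem 1.3]{MS} proved that for each $\delta<\kappa^{++}$ some $\kappa$-complete $\kappa^+$-c.c.\ poset of size $\kappa^+$ forces $\cC_\kappa(\delta)=\cD_\kappa(\delta)$ and adds a universal space. They later obtained related forcing results with $2^\kappa$ large \cite{MS2}. Even the constant sequence $\seq\kappa_{\kappa^+}$ has been obtained by forcing (see \cite{M}) or from a morass \cite{KM}, rather than from cardinal arithmetic. From $\kappa^{<\kappa}=\kappa$, Juh\'asz, Shelah, Soukup and Szentmikl\'ossy \cite{JSSS} constructed a space of height $\kappa^+$ with $\kappa$ isolated points, but its width is $\kappa^+$.

We show that forcing is needed only to reach the length $\delta$: the equality $\cC_\kappa(\delta)=\cD_\kappa(\delta)$ holds as soon as $\cC_\kappa(\delta)$ is nonempty. The lengths for which this happens are described by a variant of the rank of Galvin and Hajnal \cite{GH}.

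\begin{definition}\label{df:theta}
Let $\lambda$ be an uncountable cardinal. We call the elements of ${}^\lambda\omega$ \emph{letters}. Given a function $R$ from ${}^{<\lambda}\omega$ to the ordinals, put
\[
c<_Rb\quad\text{iff}\quad R(c\rest\nu)<R(b\rest\nu)\text{ for all large enough }\nu<\lambda .
\]
By recursion, let $\|b\|_R\ge\alpha$ mean that for each $\beta<\alpha$ there is $c<_Rb$ with $\|c\|_R\ge\beta$. Let $\theta(\lambda)$ be the least $\delta<\lambda^{++}$ such that $\|b\|_R\ge\delta$ holds for no $R$ and $b$. If there is no such $\delta$, let $\theta(\lambda)=\lambda^{++}$. We also put $\theta(\omega)=\omega_2$.
\end{definition}

Any countable alphabet may be used here in place of $\omega$. Our main result is the following.

\begin{theorem}\label{tm:main}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$. Then $\kappa^+<\theta(\kappa)<\kappa^{++}$, and:
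\begin{enumerate}[(a)]
\item if $0<\delta<\theta(\kappa)$, then $\cC_\kappa(\delta)=\cD_\kappa(\delta)$ and there is a $\cC_\kappa(\delta)$-universal LCS space;
\item if $\delta\ge\theta(\kappa)$, then $\cC_\kappa(\delta)=\emptyset$. In fact, every LCS space with at most $\kappa$ isolated points has height less than $\theta(\kappa)$.
\end{enumerate}
\end{theorem}

Thus GCH refutes the statement that $\seq{\omega_1}_\delta\in\cC(\delta)$ for all $\delta<\omega_3$. This gives negative answers to Problem 1.10 and to both parts of Problem 1.9 of \cite{MS}. It also gives a negative answer to Problem 2 of \cite{JSSS}, which asks for ZFC examples with $\omega_1$ isolated points and of every height below $\omega_3$. The forcing of \cite{MS} pushes $\theta(\kappa)$ above any prescribed $\delta<\kappa^{++}$ while preserving cardinals and GCH, so the value of the threshold depends on the model.

We derive Theorem \ref{tm:main} from the results below. The first one contains the bound on heights.

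\begin{theorem}\label{tm:bound}
Let $\lambda$ be an uncountable cardinal with $2^{<\lambda}=\lambda$.
\begin{enumerate}[(a)]
\item $\theta(\lambda)>\lambda^+$, and $\theta(\lambda)$ is closed under ordinal addition, multiplication and exponentiation.
\item If $\cf\lambda=\omega$, then $\theta(\lambda)=\lambda^{++}$.
\item If $\cf\lambda>\omega$ and $2^\lambda=\lambda^+$, then $\theta(\lambda)<\lambda^{++}$.
\item If $\delta<\lambda^{++}$ and some LCS space with at most $\lambda$ isolated points has height at least $\delta$, then $\delta<\theta(\lambda)$.
\end{enumerate}
\end{theorem}

The second one is a converse of (d).

\begin{theorem}\label{tm:thin}
Let $\lambda$ be an uncountable cardinal with $2^{<\lambda}=\lambda$, and assume that there is a special $\lambda^+$-Aronszajn tree. Then $\seq\lambda_\delta\in\cC(\delta)$ for every $\delta<\theta(\lambda)$.
\end{theorem}

Such a tree exists if $\lambda^{<\lambda}=\lambda$, by Specker \cite{Sp}, or if $\square_\lambda$ holds, by Jensen \cite{J}. So $\lambda^{<\lambda}=\lambda$ gives an LCS space of width $\lambda$ and height $\lambda^+$. (The introduction of \cite{JSSS} reports an earlier assertion of this implication as erroneous. The implication turns out to be true.) In particular, CH implies $\seq{\omega_1}_{\omega_2}\in\cC(\omega_2)$. The theorem covers singular cardinals too. For instance, in $L$ we have $\seq{\omega_\omega}_\delta\in\cC(\delta)$ for all $\delta<\omega_{\omega+2}$.

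For $\delta=\lambda^+$ the idea is as follows. A node of the tree can be viewed as a well-ordered list of distinct ordinals below $\lambda$. The intersection of the order of the list with the usual order is a well-quasi-order, and the initial segments of all these well-quasi-orders form a well-founded semilattice. Each of them consists of a node of the tree and a remainder bounded in $\lambda$. Once the height of the node is fixed there are only $\lambda$ choices for either part, and the Cantor--Bendixson rank grows with that height. To get beyond $\lambda^+$ we insert spaces already constructed at the places of the list. The function $R$ keeps this nesting well-founded.

For nonconstant sequences we use a variant of the good spaces of \cite[Definition 1.5]{MS}.

\begin{definition}
An LCS space $X$ of height $\delta$ is \emph{$(\kappa,\delta)$-good} if it is the union of open subspaces $Y$ and $X_\zeta\supseteq Y$, for $\zeta<\delta$ with $\cf\zeta\in\{\kappa,\kappa^+\}$, such that
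\begin{enumerate}[(1)]
\item $\SEQ(Y)=\seq\kappa_\delta$;
\item every point of $X_\zeta\setminus Y$ has rank at least $\zeta$;
\item $|I_\alpha(X_\zeta)|=\kappa^+$ whenever $\zeta\le\alpha<\delta$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{tm:good}
If $\kappa^{<\kappa}=\kappa>\omega$ and $0<\delta<\theta(\kappa)$, then there is a $(\kappa,\delta)$-good space.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:main}]
The inequalities and part (b) follow from Theorem \ref{tm:bound}. By \cite[Lemmas 1--3]{JW}, every cardinal sequence $s$ satisfies $s(\alpha)\le2^{s(0)}$ and $s(\alpha+1)\le s(\alpha)^\omega$, and also $s(\zeta)\le\prod_{\alpha\in C}s(\alpha)$ when $C$ is cofinal in the limit ordinal $\zeta$. Hence $\cC_\kappa(\delta)\subseteq\cD_\kappa(\delta)$.

For the converse we argue as in \cite[Proposition 1.7]{MS}. Let $X$ be $(\kappa,\delta)$-good, so that $\SEQ(X)\in\cC_\kappa(\delta)$, and let $s\in\cD_\kappa(\delta)$. If $[\zeta,\zeta')$ is a maximal interval on which $s$ equals $\kappa^+$, then $\cf\zeta\in\{\kappa,\kappa^+\}$. Let $Z$ be the union of $Y$ and the sets $I_{<\zeta'}(X_\zeta)$ for all these intervals. Then $Z$ is open, so $I_\alpha(Z)=Z\cap I_\alpha(X)$. By (2) this set equals $I_\alpha(Y)$ if $s(\alpha)=\kappa$, and by (3) it has size $\kappa^+$ otherwise. Thus $\SEQ(Z)=s$.
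\end{proof}

We obtain the following characterization, in which no generic extension appears.

\begin{theorem}
Assume GCH, and let $f$ be a sequence of infinite regular cardinals of length $\alpha$. The following are equivalent:
\begin{enumerate}[(A)]
\item $f\in\cC(\alpha)$;
\item $f=f_0\concat\cdots\concat f_{n-1}$, where $f_i\in\cD_{\lambda_i}(\alpha_i)$ for some regular cardinals $\lambda_0>\dots>\lambda_{n-1}$ and ordinals $0<\alpha_i<\theta(\lambda_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem 2.1]{JSW}, (A) holds iff $f$ is a finite concatenation of sequences $f_i\in\cC_{\lambda_i}(\alpha_i)$ with the $\lambda_i$ strictly decreasing. For uncountable $\lambda_i$ apply Theorem \ref{tm:main}. Under GCH we have $\cC_\omega(\delta)=\cD_\omega(\delta)$ for $0<\delta<\omega_2$ by \cite{JSW}. Finally $\cC_\omega(\delta)=\emptyset$ for $\delta\ge\omega_2$, since $|X|\le2^{|I_0(X)|}$ for every LCS space $X$.
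\end{proof}

Our results do not decide whether $\seq{\omega_1}_{\omega_2}\in\cC(\omega_2)$ holds in ZFC \cite[Problem 1]{JSSS}, although they reduce this question to the case where CH fails. We also leave the following open.

\begin{problem}
Assume GCH and let $\lambda$ be singular. Is the tree needed in Theorem \ref{tm:thin}? Which nonconstant sequences belong to $\cC_\lambda(\delta)$ when $\delta>\omega_2$?
\end{problem}

\section{Proof of Theorem \ref{tm:bound}}

(a) By means of G\"odel's pairing function, each $b\in{}^\lambda2$ codes a binary relation on $\lambda$. The sequence $b\rest\nu$ determines the restriction of this relation to an ordinal $k(\nu)$, where $k(\nu)$ does not depend on $b$ and tends to $\lambda$. Let $R(b\rest\nu)$ be the order type of the restriction if it is a reflexive well-ordering of its field, and let it be $\lambda^+$ otherwise. If $b$ codes a well-ordering and $c$ codes a proper initial segment of it, then $c<_Rb$. So $\|b\|_R\ge\alpha$ whenever $b$ codes a well-ordering of type $\alpha$. All these letters are $<_R$-below the code of $\lambda\times\lambda$. Hence $\theta(\lambda)>\lambda^+$.

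Now let $R$ be arbitrary. Regard a finite sequence $\vec b=\seq{b_1,\dots,b_n}$ of letters as one letter over the alphabet ${}^{<\omega}\omega$. For $\nu>0$ let $R'(\vec b\rest\nu)$ be the natural sum of the ordinals $\omega^{R(b_i\rest\nu)}$. We claim that $\|\vec b\|_{R'}\ge\alpha$ whenever $\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_n}$, $\alpha_1\ge\dots\ge\alpha_n$ and $\|b_i\|_R\ge\alpha_i$. Indeed, any $\beta<\alpha$ has a normal form
\[
\omega^{\alpha_1}+\dots+\omega^{\alpha_{k-1}}+\omega^{\beta_1}+\dots+\omega^{\beta_m}
\]
with $k\le n$ and all $\beta_j<\alpha_k$. Choose $c_j<_Rb_k$ with $\|c_j\|_R\ge\beta_j$. Then $\seq{b_1,\dots,b_{k-1},c_1,\dots,c_m}<_{R'}\vec b$, and the claim follows by induction on $\alpha$. Thus $\delta<\theta(\lambda)$ implies $\omega^\delta\cdot2<\theta(\lambda)$. So $\theta(\lambda)$ is an $\varepsilon$-number, which gives the closure properties.

\medskip
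(b) Let $\seq{\lambda_n:n<\omega}$ be increasing and cofinal in $\lambda$, and let $n(\nu)$ be the least $n$ with $\nu<\lambda_n$. Put $R(b\rest\nu)=\max\{0,n(\nu)-b(0)\}$ for $\nu>0$. The constant letters form an infinite $<_R$-decreasing sequence, so each of them satisfies $\|b\|_R\ge\alpha$ for all $\alpha$.

\medskip
(c) As $\cf\lambda>\omega$, every relation $<_R$ is well-founded. There are $\lambda^+$ letters, so its rank is less than $\lambda^{++}$. Since $|{}^{<\lambda}\omega|=\lambda$, after collapsing the range of $R$ we may assume that $R$ takes values in $\lambda^+$. There are only $(\lambda^+)^\lambda=\lambda^+$ such functions. Hence all the ranks have a common bound below $\lambda^{++}$.

\medskip
(d) Let $X\ne\emptyset$ be the given space and let $K$ be the one-point compactification of $\omega\times X$. Then $K$ is compact and scattered, hence zero-dimensional, and it has a point of rank at least $\delta$. List its isolated points as $\seq{d_\eta:\eta<\lambda}$, possibly with repetitions, and put $D_\nu=\{d_\eta:\eta<\nu\}$.

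For a nonempty closed $C\subseteq K$ let $\rho(C)=\omega\cdot\alpha+m$, where $I_\alpha(C)$ is the last nonempty level of the space $C$ and $m=|I_\alpha(C)|$. Put $\rho(\emptyset)=0$. If $C'$ and $C''$ are disjoint, closed and nonempty, then
\begin{equation}\label{eq:split}
\min\{\rho(C'),\rho(C'')\}<\rho(C'\cup C'').
\end{equation}

Given clopen sets $\vec U=\seq{U_1,\dots,U_n}$ with $n\ge1$, let $b_{\vec U}(\eta)\in{}^n2$ record which of them contain $d_\eta$. For $\nu>0$ the sequence $b_{\vec U}\rest\nu$ determines the sets $U_i\cap D_\nu$. So there is a function $R$ with
\[
R(b_{\vec U}\rest\nu)=\min_{1\le i\le n}\rho\bigl(\overline{U_i\cap D_\nu}\bigr).
\]

We show by induction on $\alpha$ that $\|b_{\vec U}\|_R\ge\alpha$ if each $U_i$ has a point of rank at least $\alpha$. Let $\beta<\alpha$. Each $U_i$ has infinitely many points of rank $\beta$, so it splits into two clopen pieces which both contain such a point. Let $\vec V$ list the $2n$ pieces. Then $\|b_{\vec V}\|_R\ge\beta$. For large $\nu$ all the pieces meet $D_\nu$, and so \eqref{eq:split} gives $b_{\vec V}<_Rb_{\vec U}$. This completes the induction. Taking $\vec U=\seq K$ we get $\delta<\theta(\lambda)$.\qed

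\section{Proof of Theorem \ref{tm:thin}}\label{sc:thin}

In this section $\lambda$ is as in Theorem \ref{tm:thin} and $R$ is a fixed function as in Definition \ref{df:theta}. A special $\lambda^+$-Aronszajn tree has a map into $\lambda$ which is one-to-one on chains. Reading this map along the predecessors of each node, we get a set $T$ of injections $t:\xi\to\lambda$, where $\xi<\lambda^+$. This set is closed under initial segments, and for each $\xi<\lambda^+$ it has at least one and at most $\lambda$ members with domain $\xi$.

We obtain spaces from families of sets by the method of \cite{JSSS}. Let $\cA$ be a family which is closed under finite intersections (\emph{$\cap$-closed}) and well-founded under inclusion. Put $U(A)=\{B\in\cA:B\subseteq A\}$ for $A\in\cA$. By \cite[Lemma 2.2]{JSSS}, these sets and their complements generate an LCS topology on $\cA$. We denote the space by $X(\cA)$. The sets $U(A)\setminus\bigcup_{k<n}U(B_k)$, where $B_k\in\cA$ and $B_k\subsetneq A$, form a neighbourhood base at $A$. Consequently, a sequence in $U(A)$ converges to $A$ if each element of $A$ belongs to all its terms from some point on.

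The elements of our sets will carry names which record a bounded part of the object they come from. A device of this kind is used in \cite{JSSS} to amalgamate families over a small set of isolated points.

\begin{definition}
A \emph{word} $w$ consists of an \emph{origin} $o(w)<\lambda$, a set of \emph{places} $W\subseteq[o(w),\lambda)$, a well-ordering $<_w$ of $W$, and a letter $c_i$ for each $i\in W$. Initial segments of $w$ have the same origin as $w$, and $w[i]$ is the one whose last place is $i$. For $i\in W$ and $i\le\eta<\lambda$ we define the \emph{name}
\[
\nm(w,i,\eta)=\bigl\langle o(w),\ \eta,\ \seq{\seq{j,c_j\rest(\eta+1)}:j\le_wi,\ j\le\eta}\bigr\rangle,
\]
where the pairs are listed in the order $<_w$.
\end{definition}

This name determines $i$. It also determines $\nm(w,j,\eta')$ whenever $j\le_wi$ and $j\le\eta'\le\eta$. Since $2^{<\lambda}=\lambda$, there are $\lambda$ names.

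We generate a set $S$, with a \emph{stage} $\st(s)<\lambda$ for each $s\in S$, by two rules. For each $\eta<\lambda$ there is a symbol $*_\eta\in S$ of stage $\eta$. If $s\in S$ and $\st(s)\le\eta$, then every pair $\seq{\nm(w,i,\eta),s}$ belongs to $S$ and has stage $\eta$. For $\nu\le\lambda$ and $B\subseteq S$ put
\[
S_\nu=\{s\in S:\st(s)<\nu\},\qquad B|\nu=B\cap S_\nu .
\]
We call $B$ \emph{bounded} if $B\subseteq S_\nu$ for some $\nu<\lambda$.

Given a word $w$ and $\seq{i,s}\in W\times S$, let
\[
\st(i,s)=\max\{i,\st(s)\},\qquad e_w(i,s)=\seq{\nm(w,i,\st(i,s)),s}.
\]
Then $e_w:W\times S\to S\setminus S_{o(w)}$ is one-to-one and preserves stages.

\begin{definition}
A set $A\subseteq W\times S$ is a \emph{staircase} over $w$ if
\[
\seq{i,s}\in A,\quad j<_wi,\quad \st(j,s')\le\st(i,s)\quad\text{imply}\quad\seq{j,s'}\in A .
\]
Its \emph{sections} are the sets $A_i=\{s:\seq{i,s}\in A\}$. We put
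\[
[w,A]=S_{o(w)}\cup e_w[A],\qquad [w]=[w,W\times S].
\]
\end{definition}

The members of $A$ of stage less than $\nu$ form a staircase $A|\nu$. Its section at $i$ is $A_i|\nu$ if $i<\nu$, and is empty otherwise. We have
\begin{equation}\label{eq:trace}
[w,A]|\nu=
\begin{cases}
S_\nu&\text{if }\nu\le o(w),\\
[w,A|\nu]&\text{if }\nu>o(w).
\end{cases}
\end{equation}
In the second case the set does not change if the places $i\ge\nu$ are deleted from $w$. Note also that $o(w)$ is the least $\eta$ with $*_\eta\notin[w,A]$. So along a decreasing sequence of sets of this form the origins are eventually constant.

Part (c) of the next lemma adapts the familiar proof that the initial segments of a well-quasi-order are well-founded under inclusion \cite{H}.

\begin{lemma}\label{lm:stairs}
Let $A$ and $A^n$ $(n<\omega)$ be staircases over $w$.
\begin{enumerate}[(a)]
\item If $A_j\ne S$, then the stages of the pairs $\seq{i,s}\in A$ with $j<_wi$ are bounded below $\lambda$.
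\item All but finitely many sections of $A$ have the form $S_\eta$ with $\eta\le\lambda$.
\item If $A^0\supsetneq A^1\supsetneq\cdots$, then for some $i$ the sequence $\seq{A^n_i:n<\omega}$ is not eventually constant.
\end{enumerate}
Moreover, if $|\cV|\le\lambda$, then at most $\lambda$ bounded sets have the form $[w,A]$ for some word $w$ and some staircase $A$ with all sections in $\cV$.
\end{lemma}

\begin{proof}
(a) If $s'\notin A_j$, then $\st(j,s')$ is a bound.

(b) Let $\eta_i\le\lambda$ be largest with $S_{\eta_i}\subseteq A_i$, and call $i$ exceptional if $A_i\ne S_{\eta_i}$. At an exceptional place $i$, the set $A$ omits a pair of stage $\max\{i,\eta_i\}$ and contains a pair of at least that stage. Hence $\max\{j,\eta_j\}>\max\{i,\eta_i\}$ whenever $j<_wi$ are both exceptional. As $<_w$ is a well-ordering, only finitely many places are exceptional.

(c) Pick $\seq{i_n,s_n}\in A^n\setminus A^{n+1}$. If no place occurs infinitely often, there are $m<n$ with $i_m<_wi_n$ and $\st(i_m,s_m)\le\st(i_n,s_n)$. Then $\seq{i_m,s_m}\in A^n\subseteq A^{m+1}$, a contradiction.

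Finally, a set $[w,A]\subseteq S_\nu$ is determined by $o(w)$, the ordered set $W\cap\nu$, and the objects $c_i\rest\nu$ and $A_i$ for $i\in W\cap\nu$. By (b) there are at most $2^{|\nu|+\omega}\cdot\lambda=\lambda$ choices for each $\nu<\lambda$.
\end{proof}

\begin{lemma}\label{lm:meet}
Let $A$ and $A'$ be staircases over words $w$ and $w'$, whose letters are $c_i$ and $c'_i$ respectively.
\begin{enumerate}[(a)]
\item If $o(w)<o(w')$, then $[w,A]\cap[w',A']=[w,A]|o(w')$.
\item If $o(w)=o(w')$, then $[w,A]\cap[w',A']=[w,A'']=[w',A'']$ for a set $A''$ which is a staircase over both words. Each nonempty section of $A''$ has the form $(A_i\cap A'_i)|\nu_i$, where $\nu_i\le\lambda$ and $c_i\rest\nu_i=c'_i\rest\nu_i$. If $\nu_i=\lambda$, then $w[i]=w'[i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Names record the origin, so $e_{w'}[A']$ is disjoint from $[w,A]$.

(b) If $e_w(p)=e_{w'}(p')$, then $p=p'$. So we take
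\[
A''=\{p\in A\cap A':e_w(p)=e_{w'}(p)\}.
\]
For a common place $i$, the ordinals $\eta$ with $\nm(w,i,\eta)=\nm(w',i,\eta)$ form a possibly empty interval $[i,\nu_i)$. This gives the statements about sections. Suppose that $\seq{i,s}\in A''$, $j<_wi$ and $\st(j,s')\le\st(i,s)=\eta$. Then $j$ occurs in $\nm(w,i,\eta)=\nm(w',i,\eta)$. Hence $j<_{w'}i$ and $e_w(j,s')=e_{w'}(j,s')$, and therefore $\seq{j,s'}\in A''$. The same argument applies to $w'$.
\end{proof}

Next we attach to each letter a supply of bounded sets.

\begin{definition}
For $\nu<\lambda$ and a letter $b$ we define $\cU_\nu(b)$ by recursion on the pair $\seq{\nu,R(b\rest\nu)}$, ordered lexicographically. Its members are
\begin{enumerate}[(i)]
\item the set $S_\nu$;
\item the members of $\cU_\eta(b)$ for $\eta<\nu$;
\item the sets $[w,A]$ such that $o(w)<\nu$, $W\subseteq\nu$, and for every $i\in W$ we have $R(c_i\rest\eta)<R(b\rest\eta)$ whenever $i<\eta\le\nu$, and $A_i\in\cU_\nu(c_i)$.
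\end{enumerate}
\end{definition}

Clearly $\cU_\nu(b)$ consists of subsets of $S_\nu$, contains $S_0=\emptyset$, and depends only on $b\rest\nu$.

\begin{lemma}\label{lm:U}
The family $\cU_\nu(b)$ is $\cap$-closed, well-founded and of size at most $\lambda$. If $B\in\cU_\nu(b)$ and $\eta\le\nu$, then $B|\eta\in\cU_\eta(b)$.
\end{lemma}

\begin{proof}
We follow the recursion. The last assertion comes from \eqref{eq:trace} and the inductive hypothesis. For the size, apply Lemma \ref{lm:stairs} to
\[
\cV=\bigcup\{\cU_\nu(c):R(c\rest\nu)<R(b\rest\nu)\},
\]
noting that there are at most $\lambda$ sequences $c\rest\nu$.

Let $B,B'\in\cU_\nu(b)$. If $B'\in\cU_\eta(b)$ with $\eta<\nu$, then $B\cap B'=(B|\eta)\cap B'\in\cU_\eta(b)$. So we may assume that $B=[w,A]$ and $B'=[w',A']$ are as in (iii). If the origins differ, use Lemma \ref{lm:meet}(a). Otherwise take $A''$ from Lemma \ref{lm:meet}(b). A nonempty section $A''_i$ equals $(A_i|\eta)\cap(A'_i|\eta)$ for $\eta=\min\{\nu_i,\nu\}$. Both of these sets lie in $\cU_\eta(c_i)=\cU_\eta(c'_i)$. Hence $A''_i\in\cU_\nu(c_i)$, and $B\cap B'=[w,A'']$ is as in (iii) with the same word $w$.

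Suppose that $\cU_\nu(b)$ contains an infinite strictly decreasing sequence. No term lies in $\cU_\eta(b)$ with $\eta<\nu$, since then all later terms would. So, from some point on, the terms are as in (iii) and have a common origin. By the previous paragraph they can be written as $[w,A^n]$, with one word $w$ and with $A^n_i\in\cU_\nu(c_i)$. These families are well-founded, contrary to Lemma \ref{lm:stairs}(c).
\end{proof}

\begin{definition}
Let $b$ be a letter and $h\ge1$ an ordinal. A \emph{$b$-family of height $h$} is a $\cap$-closed well-founded family $\cA$ of subsets of $S$, with $S\in\cA$, together with a \emph{grade} function $\ell:\cA\to h+1$, such that:
\begin{enumerate}[(F1)]
\item $\{A|\nu:A\in\cA\}=\cU_\nu(b)\subseteq\cA$ for every $\nu<\lambda$;
\item $\ell$ is monotone with respect to inclusion, and $\ell(A)=h$ iff $A=S$;
\item if $A\in\cA$, $\alpha<\ell(A)$ and $\nu<\lambda$, then there is $A'\in\cA$ with $A|\nu\subseteq A'\subseteq A$ and $\ell(A')=\alpha$;
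\item at most $\lambda$ members of $\cA$ have any given grade.
\end{enumerate}
\end{definition}

By (F3), bounded sets have grade $0$. The grade need not equal the Cantor--Bendixson rank, but the two are close.

\begin{lemma}\label{lm:rank}
Let $\cA$ be a $\cap$-closed well-founded family of subsets of $S$, and let $\ell$ be a monotone ordinal-valued function on $\cA$ satisfying (F3). Then the following hold in $X(\cA)$.
\begin{enumerate}[(a)]
\item $\rk(A)\ge\ell(A)$ for all $A\in\cA$.
\item Assume also (F4). If $\gamma$ is a multiple of $\lambda^+$ and $\ell(A)<\gamma$, then $\rk(A)<\gamma$. Every level of $X(\cA)$ has size at most $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\alpha<\ell(A)$, the sets given by (F3) differ from $A$ and converge to $A$ as $\nu$ tends to $\lambda$. By induction they have rank at least $\alpha$. So $\rk(A)>\alpha$.

(b) Let $g(\alpha)$ be the height of the open set $\{A:\ell(A)<\alpha\}$. Then $g$ is continuous, $g(0)=0$, and $g(\alpha+1)<g(\alpha)+\lambda^+$ by (F4). As $\lambda^+$ is regular, induction gives $g(\gamma)\le\gamma$ for all multiples $\gamma$ of $\lambda^+$. Now let $\rk(A)=\alpha$, and let $\gamma$ be the largest multiple of $\lambda^+$ with $\gamma\le\alpha$. Then $\gamma\le\ell(A)\le\alpha$, and (F4) leaves at most $\lambda$ choices for $A$.
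\end{proof}

We now describe how families are combined. A \emph{weighted word} is a word with a $c_i$-family $\seq{\cA_i,\ell_i}$, of some height $h_i$, attached to each place $i$. Its \emph{weight} is $\wt(w)=\sum_{i\in W}h_i$. All sums over places are ordinal sums along $<_w$. A weighted word $u$ \emph{covers} $\alpha$ if either $\wt(u)=\alpha$, or $u$ has a last place $i$ and $\sum_{j<_ui}h_j\le\alpha<\wt(u)$. A \emph{system} is a set of weighted words, closed under initial segments, in which distinct members have distinct underlying words. Put
\[
\cF(w)=\{[w,A]:A\text{ is a staircase over $w$ and }A_i\in\cA_i\text{ for all }i\}.
\]

Let $B=[w,A]\in\cF(w)$. By Lemma \ref{lm:stairs}(a), all sections preceding an unbounded section equal $S$. So the places with unbounded sections form an initial segment of $w$, which we call the \emph{stem} of $B$. The \emph{grade} of $B$ is
\[
\ell(B)=\sum_{i\in W}\ell_i(A_i).
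\]
Only the places of the stem contribute to this sum.

\begin{lemma}\label{lm:system}
Let $\cW$ be a system and $\cF=\bigcup_{w\in\cW}\cF(w)$.
\begin{enumerate}[(a)]
\item $\cF$ is $\cap$-closed and well-founded. If $w,w'\in\cW$ have the same origin, $B\in\cF(w)$ and $B'\in\cF(w')$, then $B\cap B'\in\cF(w)$.
\item The stem and the grade of $B\in\cF$ do not depend on its representation. If $B'\subseteq B$ in $\cF$, then $\ell(B')\le\ell(B)$, and the stem of $B'$ is empty or is an initial segment of the stem of $B$.
\item $\seq{\cF,\ell}$ satisfies (F3).
\item The stem of $B$ covers $\ell(B)$. At most $\lambda$ members of $\cF$ have a given stem and a given grade.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For different origins use Lemma \ref{lm:meet}(a), \eqref{eq:trace} and (F1). For equal origins consider a nonempty section $A''_i$ in Lemma \ref{lm:meet}(b). If $\nu_i<\lambda$, then $A''_i\in\cU_{\nu_i}(c_i)\subseteq\cA_i$ by (F1) and Lemma \ref{lm:U}. If $\nu_i=\lambda$, then $w[i]=w'[i]$, so both words carry the same family at $i$, and again $A''_i\in\cA_i$. It follows that a decreasing sequence in $\cF$ eventually lies in a single $\cF(w)$. By Lemma \ref{lm:stairs}(c) it is eventually constant.

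(b) Let $[w',A']\subseteq[w,A]$ and let $A'_i$ be unbounded. By Lemma \ref{lm:meet} the origins agree, $A''=A'$ and $\nu_i=\lambda$. So $w'[i]=w[i]$ and $A'_i\subseteq A_i$. All the assertions follow.

(c) Let $B=[w,A]$, $\alpha<\ell(B)$ and $\nu<\lambda$. There is a place $j$ such that
\[
\alpha=\sum_{i<_wj}\ell_i(A_i)+\alpha'\quad\text{with}\quad\alpha'<\ell_j(A_j).
\]
Then $A_j$ is unbounded, so $A_i=S$ for $i<_wj$. Choose $Z\in\cA_j$ with $A_j|\nu\subseteq Z\subseteq A_j$ and $\ell_j(Z)=\alpha'$. Let $A'$ agree with $A$ before $j$, have section $Z$ at $j$, and agree with $A|\nu$ after $j$. Since $A|\nu\subseteq A'$, this is a staircase, and $[w,A']$ is as required.

(d) All sections in the stem $u$ equal $S$, except possibly the one at the last place of $u$. So $u$ covers $\ell(B)$. If there is a last section, its grade is determined by $u$ and $\ell(B)$, so there are at most $\lambda$ choices for it. By Lemma \ref{lm:stairs}(a), the part of $B$ which comes from the places after $u$ is contained in $B|\nu$ for some $\nu$ with $o(u)<\nu<\lambda$. Hence $B$ is determined by $u$, the last section and $B|\nu$. The union of all the families $\cU_\eta(c)$ has size at most $\lambda$. So, by \eqref{eq:trace}, (F1) and Lemma \ref{lm:stairs}, there are at most $\lambda$ choices for $B|\nu$.
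\end{proof}

\begin{lemma}\label{lm:exist}
For every letter $b$ there is a $b$-family of height $1$. If $1\le h<\lambda^{++}$ and $\|b\|_R\ge h$, then there is a $b$-family of height $h$.
\end{lemma}

\begin{proof}
Put $\cU(b)=\bigcup_{\nu<\lambda}\cU_\nu(b)$. By Lemma \ref{lm:U}, $\cU(b)\cup\{S\}$ is a $b$-family of height $1$. We proceed by induction on $h>1$.

List the interval $[1,h)$ as $\seq{h_\xi:\xi<\lambda^+}$, possibly with repetitions. For each $\xi$ choose $b_\xi<_Rb$ with $\|b_\xi\|_R\ge h_\xi$, and a $b_\xi$-family of height $h_\xi$. Choose also $m_\xi<\lambda$ such that $R(b_\xi\rest\eta)<R(b\rest\eta)$ whenever $m_\xi\le\eta<\lambda$. Fix an injection $\pi:\lambda\times\lambda\to\lambda$ with $\pi(x,y)\ge y$.

For $o<\lambda$ and $t\in T$ we define a weighted word $w(o,t)$ of origin $o$ and length $\operatorname{dom}t$. Its $\xi$th place is $\pi(t(\xi),\max\{o,m_\xi\})$, and this place carries $b_\xi$ and the chosen $b_\xi$-family. These words form a system. Let $\cF$ be the family given by Lemma \ref{lm:system}, and put $H=\sum_{\xi<\lambda^+}h_\xi$. Then $H\ge h$, and $H$ exceeds the weight of every $w(o,t)$. Let
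\[
\cA=\cF\cup\cU(b)\cup\{S\},
\]
where $\ell(S)=H$ and $\ell$ is $0$ on $\cU(b)$. We check that $\cA$ is a $b$-family of height $H$.

Condition (F1) follows from \eqref{eq:trace}, the choice of the $m_\xi$, and (F1) for the attached families. Together with Lemmas \ref{lm:U} and \ref{lm:system}, it shows that $\cA$ is $\cap$-closed and well-founded and satisfies (F2). By Lemma \ref{lm:system}(c), we need to verify (F3) only for $S$. Given $\alpha<H$ and $\nu<\lambda$, choose $t$ with $\wt(w(\nu,t))>\alpha$. The set $[w(\nu,t)]$ contains $S_\nu$, so it suffices to apply Lemma \ref{lm:system}(c) to it. The weight of $w(o,t)$ is a strictly increasing function of $\operatorname{dom}t$. Hence the words covering a given ordinal have at most two lengths, and there are at most $\lambda$ of them. So (F4) follows from Lemma \ref{lm:system}(d).

Finally, delete from $\cA$ all sets $A\ne S$ with $\ell(A)\ge h$, and give $S$ the grade $h$. The result is a $b$-family of height $h$.
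\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:thin}]
Given $0<\delta<\theta(\lambda)$, choose $R$ and $b$ with $\|b\|_R\ge\delta$, and let $\cA$ be a $b$-family of height $\delta$. By Lemma \ref{lm:rank}, the first $\delta$ levels of $X(\cA)$ are nonempty and have size at most $\lambda$. So the sum of $\lambda$ copies of $I_{<\delta}(X(\cA))$ has cardinal sequence $\seq\lambda_\delta$.
\end{proof}

\section{Proof of Theorem \ref{tm:good}}

By Specker's theorem, Section \ref{sc:thin} applies with $\lambda=\kappa$. If $X$ is $(\kappa,\delta)$-good and $0<\delta'<\delta$, then $I_{<\delta'}(X)$ is $(\kappa,\delta')$-good. So by Theorem \ref{tm:bound}(a) we may assume that $\delta$ is a multiple of $\kappa^+$. For the same reason we can fix $R$ such that $\|b\|_R\ge\delta+1$ for some $b$.

After shifting the alphabet by $2$, we may assume that $R$ vanishes on ${}^{<\kappa}2$. We call the letters in ${}^\kappa2$ \emph{light}, and we write $\mathbf0$ for the constant letter $0$. To a light letter $c$ we attach its $c$-family of height $1$ from Lemma \ref{lm:exist}, which is just $\{S_\eta:\eta\le\kappa\}$. As $<_R$ is well-founded, for $\kappa^+\le h\le\delta+1$ there is a letter $b_h$ of $<_R$-rank exactly $h$. We attach to it a $b_h$-family of height $h$.

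All words in this section have origin $0$ and use only these letters. Since the letter determines the attached family, any set of such words which is closed under initial segments is a system.

We use a tree of intervals, as in \cite{M} and \cite{MS}. Its root is $[0,\delta)$. An interval $[\kappa^+\cdot\alpha,\kappa^+\cdot\beta)$ of the tree is partitioned into its \emph{children} as follows.
\begin{itemize}
\item If $\beta=\alpha+1$, the children are its singletons.
\item If $\beta=\beta'+1>\alpha+1$, we cut it in two at $\kappa^+\cdot\beta'$.
\item If $\beta$ is a limit, we cut it at the points $\kappa^+\cdot\alpha_\xi$, where $\seq{\alpha_\xi:\xi<\cf\beta}$ is increasing, continuous and cofinal in $\beta$, and $\alpha_0=\alpha$.
\end{itemize}
When we pass to a child the right endpoint decreases, unless that child is itself split into singletons. So each $\zeta<\delta$ lies in only finitely many intervals of the tree, say $[0,\delta)=J_0\supset\dots\supset J_n=\{\zeta\}$. Let $P(\zeta)$ list in increasing order, for all $m<n$, the children of $J_m$ to the left of $J_{m+1}$. This is a partition of $[0,\zeta)$ into at most $\kappa$ intervals. The part of $P(\zeta)$ which precedes a member $J$ is $P(\min J)$.

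Fix an injection $\sigma:\omega\times\kappa\times2\to\kappa$ whose range omits $\kappa$ many ordinals. A \emph{word along} $P(\zeta)$ has one place for each member of $P(\zeta)$, in the same order. It is specified by sequences $t_m\in T$ $(m<n)$ of the appropriate lengths and a function $\varepsilon:P(\zeta)\to2$. If $J$ is the $\xi$th child of $J_m$, then its place is $\sigma(m,t_m(\xi),\varepsilon(J))$. Its letter is $\mathbf0$ if $J$ is a singleton, and otherwise it is $b_h$, where $h$ is the order type of $J$. Such a word has weight $\zeta$.

We call the word \emph{standard} if $|\varepsilon^{-1}\{1\}|<\kappa$. Initial segments of standard words are standard. As $\kappa^{<\kappa}=\kappa$, for each $\zeta<\delta$ there are at least one and at most $\kappa$ standard words of weight $\zeta$.

For each $\zeta<\delta$ of cofinality $\kappa$ or $\kappa^+$ we now choose a set $V_\zeta$ of $\kappa^+$ words.

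\medskip\noindent\textbf{Case 1.} $\cf\zeta=\kappa^+$.

Then $P(\zeta)$ has a last member $J(\zeta)$, whose right endpoint is $\zeta$. Choose a cofinal subset of $J(\zeta)$ of order type $\kappa^+$. For each element of this subset, put into $V_\zeta$ one standard word of that weight.

\medskip\noindent\textbf{Case 2.} $\cf\zeta=\kappa$.

Then $\zeta=\gamma+\kappa\cdot\beta$, where $\gamma$ is a multiple of $\kappa^+$ and $\beta<\kappa^+$. Either $\beta$ is a successor or $\cf(\gamma+\beta)=\kappa$.

If $\beta$ is a successor, take a standard word of weight $\gamma+\beta$. We obtain $V_\zeta$ by replacing its last letter with $\kappa^+$ different light letters.

If $\cf(\gamma+\beta)=\kappa$, consider the list $P(\gamma+\beta)$. If it has a last member, then the children of that member have order type $\kappa$, and we replace the member by them. In either case we get a list $Q$ of cofinality $\kappa$ whose proper initial segments all have the form $P(\zeta')$. Define words along $Q$ as above. Fix the sequences $t_m$ and a cofinal subset of $Q$ of order type $\kappa$. We obtain $V_\zeta$ from $\kappa^+$ different functions $\varepsilon$ which vanish outside this subset.

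Thus in Case 2 the members of $V_\zeta$ have the same length and have weight $\gamma+\beta$, and their proper initial segments are standard. Each of them consists of an initial segment of weight $\gamma$ followed by $\beta$ places with light letters. Its last letter, if there is one, is light.

\medskip
For $v\in V_\zeta$ let $v^*$ extend $v$ by one place carrying $b_{\delta+1}$. In Case 2, for $\tau<\kappa^+$ let also $v^\tau$ extend $v$ by a sequence of $\tau$ places carrying $\mathbf0$. The new places are taken outside the range of $\sigma$. Let $\cW$ consist of the standard words and the initial segments of all the words $v^*$ and $v^\tau$. Put $\cF=\bigcup_{w\in\cW}\cF(w)$. From now on ranks are computed in $X(\cF)$. By Lemma \ref{lm:system}, $|\cF|\le\kappa^+$ and each set $\cF(w)=U([w])$ is open.

Let $Y$ be the set of all $B\in\cF$ such that either
\begin{enumerate}[(i)]
\item the stem of $B$ is standard, or
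\item for some $\zeta$ of cofinality $\kappa^+$ and some $v\in V_\zeta$, the stem of $B$ is $v^*$ and $\ell(B)<\zeta$.
\end{enumerate}

\begin{claim}\label{cl:Y}
$Y$ is open, and $1\le|I_\alpha(Y)|\le\kappa$ for $\alpha<\delta$. If $B\in Y$, $\gamma$ is a multiple of $\kappa^+$ and $\ell(B)<\gamma$, then $\rk(B)<\gamma$.
\end{claim}

\begin{proof}
By Lemma \ref{lm:system}(b), $B\in Y$ implies $U(B)\subseteq Y$. So $Y$ is open, carries the topology of $X(Y)$, and satisfies (F3). For standard $u$ we have $[u]\in Y$ and $\ell([u])=\wt(u)$, so $Y$ has members of every grade below $\delta$. By Lemmas \ref{lm:rank} and \ref{lm:system}(d), it remains to show that the members of $Y$ of a given grade $\alpha$ have at most $\kappa$ stems.

The weight of a standard word covering $\alpha$ is either $\alpha$ or the right endpoint of one of the finitely many intervals of the tree which contain $\alpha$. So at most $\kappa$ stems arise in (i). In (ii) we have $\wt(v)\le\alpha<\zeta$, and hence $\alpha\in J(\zeta)$. This leaves finitely many $\zeta$, and at most $\kappa$ words $v\in V_\zeta$ for each of them.
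\end{proof}

In Case 2 we need a sharper estimate of ranks.

\begin{claim}\label{cl:fine}
Let $w\in\cW$ have an initial segment $u$ whose weight $\gamma$ is a multiple of $\kappa^+$. Let $B=[w,A]\in\cF(w)$ and $\beta<\kappa^+$.
\begin{enumerate}[(a)]
\item If $A_i=S$ at the places of $u$ and at the next $\beta$ places, then $\rk(B)\ge\gamma+\kappa\cdot\beta$.
\item If all letters of $w$ after $u$ are light, $B\in Y$ and $\ell(B)<\gamma+\beta$, then $\rk(B)<\gamma+\kappa\cdot\beta$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $\beta$. For $\beta=0$ apply Lemma \ref{lm:rank}(a) and Claim \ref{cl:Y}. Limit steps are trivial. So let $\beta=\beta'+1$.

(a) Let $j$ be the last of the $\beta$ places. For $j\le\nu\le\kappa$ let $A^\nu$ agree with $A$ before $j$ and with $A|\nu$ from $j$ on. The sets $[w,A^\nu]$ form a strictly increasing continuous chain in $\cF(w)$ with last term $B$. So they form a subspace homeomorphic to $\kappa+1$, and $B$ has rank $\kappa$ in this subspace. By induction, all its points have rank at least $\gamma+\kappa\cdot\beta'$ in $X(\cF)$. Hence $\rk(B)\ge\gamma+\kappa\cdot\beta'+\kappa$.

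(b) We may assume that $\ell(B)=\gamma+\beta'$. By induction, the members of $U(B)$ of smaller grade have rank less than $\gamma+\kappa\cdot\beta'$. So it suffices to show that fewer than $\kappa$ members $[w,A']$ of $U(B)$ have grade $\gamma+\beta'$.

By (F2), any such $A'$ has section $S$ at the places of $u$ and at the next $\beta'$ places. Let $W'$ be the set of the remaining places. The first of them, if there is one, has a bounded section in $A$. So by Lemma \ref{lm:stairs}(a), the part of $A$ over $W'$ lies in $A|\nu$ for some $\nu<\kappa$. Since the letters on $W'$ are light, $A'$ is determined by the set
\[
D=\{\seq{i,\eta}\in(W'\cap\nu)\times\nu:\ *_\eta\in A'_i\}.
\]

Order $(W'\cap\nu)\times\nu$ by putting $\seq{j,\eta'}\trianglelefteq\seq{i,\eta}$ if either $j=i$ and $\eta'\le\eta$, or $j<_wi$ and $\max\{j,\eta'\}\le\max\{i,\eta\}$. Then $D$ is downward closed. Any infinite sequence of pairs has an infinite subsequence along which $i$ is nondecreasing in $<_w$ and the ordinals $\eta$ and $\max\{i,\eta\}$ are nondecreasing. So $\trianglelefteq$ is a well-quasi-order, and $D$ is determined by the finitely many minimal elements of its complement. This leaves fewer than $\kappa$ choices for $D$.
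\end{proof}

Let $X_\zeta$ be the union of $Y$, the sets $\cF(v^*)$ for $v\in V_\zeta$ and, in Case 2, the sets $\cF(v^\tau)$ for $v\in V_\zeta$ and $\tau<\kappa^+$. It is open.

\begin{claim}\label{cl:wide}
Every point of $X_\zeta\setminus Y$ has rank at least $\zeta$, and $|I_\alpha(X_\zeta)|=\kappa^+$ for $\zeta\le\alpha<\delta$.
\end{claim}

\begin{proof}
An open set with a point of rank at least $\alpha$ meets the $\alpha$th level. So for the second assertion it is enough to find $\kappa^+$ such open subsets of $X_\zeta$ whose pairwise intersections contain only points of rank less than $\alpha$. Note that $\rk([v^*])>\delta$ by Lemma \ref{lm:rank}(a). Note also that the stem of a member of $\cF(w)\cap\cF(w')$ is a common initial segment of $w$ and $w'$.

\medskip\noindent\textbf{Case 1.} $\cf\zeta=\kappa^+$.

A point of $X_\zeta\setminus Y$ has stem $v^*$ for some $v\in V_\zeta$, and its grade is at least $\zeta$. Hence so is its rank. Let $v\ne v'$ in $V_\zeta$ and $B\in\cF(v^*)\cap\cF((v')^*)$. The letter $b_{\delta+1}$ does not occur in standard words, so the stem of $B$ is an initial segment of $v$. Thus $B\in Y$ and $\ell(B)\le\wt(v)<\zeta$. Since $\zeta$ is a multiple of $\kappa^+$, Claim \ref{cl:Y} gives $\rk(B)<\zeta$. So the sets $\cF(v^*)$ are as required.

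\medskip\noindent\textbf{Case 2.} $\cf\zeta=\kappa$, and $\zeta=\gamma+\kappa\cdot\beta$ as above.

The stem of a point of $X_\zeta\setminus Y$ is not standard, so it extends some $v\in V_\zeta$. As the last letter of $v$, if any, is light, all the sections at the places of $v$ equal $S$. By Claim \ref{cl:fine}(a) the point has rank at least $\zeta$.

Let $w,w'\in\cW$ extend distinct words $v,v'\in V_\zeta$, and let $B\in\cF(w)\cap\cF(w')$. The stem of $B$ is a proper initial segment of $v$. Therefore
\begin{equation}\label{eq:common}
B\in Y\quad\text{and}\quad\ell(B)<\gamma+\beta .
\end{equation}
If $\alpha\ge\gamma+\kappa^+$, use the sets $\cF(v^*)$ for $v\in V_\zeta$. By \eqref{eq:common} and Claim \ref{cl:Y}, a point common to two of them has rank less than $\gamma+\kappa^+$.

If $\alpha<\gamma+\kappa^+$, choose $\tau<\kappa^+$ with $\zeta+\kappa\cdot\tau\ge\alpha$, and use the sets $\cF(v^\tau)$ for $v\in V_\zeta$. By Claim \ref{cl:fine}(a) we have $\rk([v^\tau])\ge\alpha$. By \eqref{eq:common} and Claim \ref{cl:fine}(b), a point common to two of these sets has rank less than $\zeta$.
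\end{proof}

Take the union of $Y$ and all the $X_\zeta$, and remove the points of rank at least $\delta$. By Claims \ref{cl:Y} and \ref{cl:wide}, the sum of $\kappa$ copies of this space is $(\kappa,\delta)$-good. This proves Theorem \ref{tm:good}.\qed

\end{document}
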